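# Power Laws and Crashes in a Herding Model with General Attachment and Fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the herding model of Rodgers and Zheng, new agents join groups of size $k$ at a rate $A_k$, and groups break into single agents at a rate $B_k$. Its known solutions come from rate equations with five particular choices of these rates. For constant $B_k$ we solve the random process itself. The group size distribution converges almost surely to an explicit limit for all sublinear and a wide class of linear $A_k$. For $A_k\asymp k^\mu$ with $\mu>1$ the rate equations fail. One giant group forms and crashes repeatedly, and we find the limiting laws of its size and of the crash times, which do not depend on $\mu$. For arbitrary $A_k$ and $B_k$ we prove that a limiting power law requires preferential attachment. We also obtain all scaling solutions of the general rate equations, with conditions for existence and uniqueness.

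Keywords: Herding; Preferential Attachment; Fragmentation; Self-Averaging

PACS numbers: 02.50.Ey, 05.40.-a, 89.65.Gh

## 1. Introduction

Large price movements are far more common than a Gaussian law would allow [1]. One proposed cause is herding: if traders act in groups, a broad distribution of group sizes produces a broad distribution of returns. The groups were modelled as percolation clusters in [2], and as clusters that merge and break up in [3,4].

Rodgers and Zheng [5] considered a growing market with attachment kernel $A_k$ and fragmentation kernel $B_k$. For $A_k=k$ and $B_k=1$ they found a solution of the rate equations that is linear in time and has a power-law tail with a tunable exponent. They treated four other pairs of kernels, Models A–D, and left the general equations unsolved. From these examples they conjectured that power laws require preferential attachment. A variant without fragmentation appears in [6]. We know of no proof of convergence for the process in [5].

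The closest rigorous results concern growing networks. The degree distribution for a general kernel [7] was established by branching process methods in [8], and with vertex death in [9]. For superlinear kernels one vertex dominates for ever [7,10]. These methods need individuals that evolve independently on a common clock. In [5] the proportion of fragmentation steps is fixed, so the relative speed of the two mechanisms depends on the whole configuration.

Closed systems with addition and shattering have been studied mainly through rate equations. Their steady states have a product form, with a special role for kernels satisfying $A_k\propto kB_k$ [11], and they can oscillate [12]. Repeated growth and destruction of a giant cluster is known in closed coalescing systems [13,14].

In this paper we prove the power law of [5] for the random process, extend it to general attachment kernels, and show that in the original model it holds up to the largest group. We then solve the superlinear model, which has no deterministic limit. Finally we address the two questions about general kernels left open in [5].

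Constant $B_k$ is treated in Sec. 2 and general $B_k$ in Sec. 3. Section 4 compares the regimes and lists what remains open.

## 2. The Model

Fix $0<p<1$, put $q=1-p$, and start from any finite non-empty set of groups. Let $n_k(t)$ count the groups of size $k$ after $t$ steps, let $L(t)$ be the largest size, and write

$$N=\sum_k n_k,\qquad M=\sum_k kn_k,\qquad A=\sum_k A_kn_k ,$$

where all $A_k>0$. With probability $p$ a step brings a new agent, who picks a given group of size $k$ with probability $A_k/A$. Otherwise a uniformly chosen group, of size $k$ say, is replaced by $k$ new groups of size one.

Let $\mathbb E_t$ denote expectation given the first $t$ steps, and $\Delta$ the change in the next step. For any function $f$,

$$\mathbb E_t\,\Delta\sum_k f(k)n_k=\frac pA\sum_k A_k[f(k+1)-f(k)]n_k+\frac qN\Big[f(1)M-\sum_k f(k)n_k\Big]. \tag{1}$$

In particular $\mathbb E_t\Delta N=q(M/N-1)$. The rate equations therefore predict $N\simeq\alpha t$ for every $A_k$, where $\alpha>0$ and $\gamma$ are defined by

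$$\alpha^2=q(p-\alpha),\qquad \gamma=q/\alpha . \tag{2}$$

It follows that $\alpha(1+\gamma)=\gamma p$, $p-\alpha=\alpha/\gamma$ and $p/q>1/\gamma$.

Let $X(z)$ be the birth process that starts at 1 and jumps from $k$ to $k+1$ at rate $A_k$. We set $X(z)=1$ for $z<0$ and $X=\infty$ after an explosion. It leaves $k$ at a time $\sigma_k$, which is a sum of independent exponential variables with rates $A_1,\dots,A_k$. Put $P_0=1$ and

$$P_k(\lambda)=\mathbb E\,e^{-\lambda\sigma_k}=\prod_{j=1}^k\frac{A_j}{A_j+\lambda},\qquad S(\lambda)=\sum_{k\ge1}P_k(\lambda). \tag{3}$$

Below, $c$ and $C$ are positive constants that may change from line to line. Constants in almost sure $O(\cdot)$ bounds may be random, and $\asymp$ means that a ratio is bounded above and away from zero. We use two standard facts.

**(M1)** If martingale differences have conditional variance almost surely $O(t^{2\omega-1-\delta})$, with $\omega,\delta>0$, then their partial sums are almost surely $o(t^\omega)$ [15].

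**(M2)** If $Z_t,a_t,b_t\ge0$ are adapted, $\mathbb E_tZ_{t+1}\le(1+a_t)Z_t+b_t$, and $\sum(a_t+b_t)<\infty$ almost surely, then $Z_t$ almost surely has a finite limit [16].

### Linear and sublinear attachment

Assume that

$$\ell=\limsup_k A_k/k<\infty\qquad\text{and}\qquad S(\ell)>p/q . \tag{4}$$

This holds for every $p$ if $A_k=o(k)$, or if $A_k=k+O(k^{1-\delta})$ with $\delta>0$, since then $S(\ell)=\infty$. No monotonicity is needed. On $(\ell,\infty)$ the function $S$ is finite and decreases continuously from $S(\ell)$ to 0. Hence $\gamma S(\lambda)=1$ has a unique root $\lambda>\ell$.

**Result 1.** *Under (4), almost surely,*

$$\sum_k k\left|\frac{n_k(t)}t-c_k\right|\to0,\qquad c_k=\frac{\alpha\lambda}{A_k}\prod_{j=1}^k\frac{A_j}{A_j+\lambda}. \tag{5}$$

For $A_k=k+O(k^{1-\delta})$ this gives

$$c_k\sim Ck^{-\beta},\qquad \beta=1+\lambda . \tag{6}$$

When $A_k=k+b$ with $b>-1$, we have $S(\lambda)=(1+b)/(\lambda-1)$, so $\beta=2+(1+b)\gamma$. These are the exponents found in [5] for the basic model and Model B. Model A is the case $A_k=1$, with $\lambda=\gamma$.

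The main task in the proof is to exclude groups so large that a single fragmentation changes $N/t$.

*Step 1: there are many groups.* The number $N$ never decreases, and $M=pt+o(t^{2/3})$. Take a group present at time $\lfloor t/2\rfloor$. The probability that it is intact at time $t$ and that $N(t)\le t/\log^2t$ is at most $\exp(-\frac q2\log^2t)$. There are $O(t)$ such groups, and if all have been fragmented then $N(t)\ge M(\lfloor t/2\rfloor)$. By the Borel–Cantelli lemma, almost surely

$$N(t)\ge t/\log^2t\quad\text{for all large }t. \tag{7}$$

This step holds for every kernel $A_k$.

*Step 2: many groups are small.* By (4) we can choose $\theta>\ell$ and $K$ with $\sum_{k=1}^KP_k(\theta)>p/q$. Define

$$h(k)=\sum_{j=k}^K\frac{P_j(\theta)}{P_{k-1}(\theta)},\qquad H=\sum_kh(k)n_k ,$$

with $h(k)=0$ for $k>K$. Then $H\le C\min(A,N)$, and $A_k[h(k+1)-h(k)]\ge\theta h(k)-A_k$ for all $k$.

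Let $\xi$ be the increment of $H$ when only one of the groups created by a fragmentation is counted. Then $\xi\le\Delta H$, $|\xi|\le C$, and

$$\mathbb E_t\xi\ge\Big(\frac{p\theta}A-\frac qN\Big)H+\chi,\qquad \chi=qh(1)-p>0 . \tag{8}$$

During $[t/2,t]$ this drift is at least $\chi/2$ whenever $H\le\chi N(\lfloor t/2\rfloor)/(2q)$. The martingale part of $\sum\xi$ is $o(t^{2/3})$ by (M1). Sum from the last time in this interval at which $H$ exceeds that level, or from $t/2$ if there is none. This gives

$$H(t)\ge cN(\lfloor t/2\rfloor)-o(t^{2/3}). \tag{9}$$

*Step 3: there is no giant group.* Choose $\kappa<1$ and $\epsilon>0$ with $(1+\epsilon)\ell<\kappa\theta$. Put $f(k)=k^{1+\epsilon}-k$ and $V=\sum f(k)n_k$. We have $f(1)=0$ and $A_k[f(k+1)-f(k)]\le\kappa\theta f(k)+CA_k$, so

$$\mathbb E_t\Delta V\le\Big(\frac{p\kappa\theta}A-\frac qN\Big)V+C,\qquad \mathbb E_t|\Delta V|\le C\frac VH+C . \tag{10}$$

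Let $U=V/\max(H,1)^\kappa$. Once $H$ exceeds a constant,

$$(H+\Delta H)^{-\kappa}\le(H+\xi)^{-\kappa}\le H^{-\kappa}\big(1-\kappa\xi/H+C/H^2\big).$$

Multiply by $V+\Delta V$ and use (8) and (10). The terms in $1/A$ cancel, and those in $1/N$ have a non-positive sum. Hence

$$\mathbb E_t\Delta U\le CU/H^2+CH^{-\kappa}. \tag{11}$$

By (7) and (9), $H\ge ct/\log^2t$ eventually. So (M2) applies to $U/t^{1-\kappa+\eta}$ for every $\eta>0$, with the finitely many exceptional steps absorbed in $b_t$. Thus $V\le t^{1+o(1)}$, and $L=O(t^{1-\delta})$ for some fixed $\delta\in(0,1)$.

*Step 4: the number of groups.* We have $\mathbb E_t(\Delta N)^2\le LM/N\le t^{1-\delta+o(1)}$. By (M1) the martingale parts of $N$, $M$ and each $n_k$ are $o(t^{1-\delta/3})$.

The drift of $N-\alpha M/p$ is $q(M/N-p/\alpha)$, which always points towards zero, and its jumps are $O(t^{1-\delta})$. Summing from its last change of sign gives

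$$N=\alpha t+o(t^{1-\delta/3}). \tag{12}$$

Now (9) shows that $H\asymp t$ for large $t$, and hence $A\asymp t$.

*Step 5: no mass escapes to large sizes.* Repeat Step 3 with $\epsilon$ so small that $(1-\delta)(1+\epsilon)\le1-\delta/2$. All possible increments of $V$ and $H$ are then $O(t^{1-\delta/2})$, and their conditional absolute means are at most $t^{o(1)}$. Since

$$|\Delta U|\le Ct^{-\kappa}\big(|\Delta V|+V|\Delta H|/t\big),$$

we get $\mathbb E_t(\Delta U)^2\le t^{1-2\kappa-\delta/2+o(1)}$. The martingale part of $U$ is therefore $o(t^{1-\kappa})$, and by (11) its drift is at most $O(t^{-\kappa})$. Hence $V=O(t)$, that is, $\sum k^{1+\epsilon}n_k=O(t)$.

*Step 6: the limit.* Fix a realisation for which these bounds hold, and consider $e^{-\tau}n_k(\lfloor e^\tau\rfloor)$. Each $n_k$ has bounded drift and a martingale part $o(t)$. By the Arzelà–Ascoli theorem, any sequence of shifts of $\tau$ tending to infinity has a subsequence along which these functions converge locally uniformly, to limits $\phi_k(\tau)$ defined on the whole line.

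By Step 5, $\sum\phi_k=\alpha$, $\sum k\phi_k=p$, and $pt/A$ converges to $a(\tau)=p/\sum A_k\phi_k$. This function is continuous, bounded and bounded away from zero. Equation (1) becomes

$$\frac{d\phi_k}{d\tau}=a(\tau)[A_{k-1}\phi_{k-1}-A_k\phi_k]-(1+\gamma)\phi_k+\gamma p\,\delta_{k1}, \tag{13}$$

with $\phi_0=0$. Let $u(\tau)=\int_0^\tau a$. Solving for $k=1,2,\dots$ in turn, the only bounded solution is

$$\phi_k(\tau)=\gamma p\int_{-\infty}^\tau e^{-(1+\gamma)(\tau-s)}\,\mathbb P[X(u(\tau)-u(s))=k]\,ds .$$

Define $Y$ on the real line by $Y(u(\tau))=e^{(1+\gamma)\tau}$. Then, at $u=u(\tau)$,

$$\sum_{j>k}\phi_j=\alpha\,\frac{\mathbb E\,Y(u-\sigma_k)}{Y(u)} . \tag{14}$$

Summed over $k\ge1$, the left side is $p-\alpha=\alpha/\gamma$. The nonlinear problem thus reduces to the linear equation $Y=Y*m$, where $m$ is $\gamma$ times the sum of the laws of the $\sigma_k$.

We now use Deny's theorem [17]. Let $m$ be a locally finite positive measure whose support generates $\mathbb R$. Then every continuous non-negative solution of $Y=Y*m$ is a mixture of those exponentials $e^{su}$ for which $\int e^{-sz}m(dz)=1$.

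Here the integral equals $\gamma S(s)$ for $s>0$ and is infinite otherwise. So $Y(u)=e^{\lambda u}$, and (14) gives $\phi_k=\alpha[P_{k-1}(\lambda)-P_k(\lambda)]=c_k$. All subsequences have the same limit, and Step 5 upgrades this to (5). ∎

### Two clocks and the largest group

We next adapt Rubin's exponential embedding [18] by using two clocks. Let the steps occur at the times of a unit Poisson process, which changes the time scale by a factor $1+o(t^{-1/3})$. Put

$$u(t)=\int_0^t\frac{p\,ds}{A(s)},\qquad v(t)=\int_0^t\frac{q\,ds}{N(s)} .$$

Number the groups created after time 0 in order of creation. Group $i$ is created when the clocks read $(u_i,v_i)$. It receives an independent copy $X_i$ of $X$ and an independent unit exponential variable $D_i$. It has size $X_i(u(t)-u_i)$ until $v$ reaches $d_i=v_i+D_i$, when it is fragmented.

By lack of memory this reproduces the process. The pair $(u_i,v_i)$ is determined by the variables of the earlier groups, whose $\sigma$-field we call $\mathcal G_{i-1}$. The initial groups are treated in the same way and included in $\mathcal G_0$. They all disappear in finite time and do not affect the limits below.

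**Result 2.** *For $A_k=k$, with $\beta=2+\gamma$, and for every $y>0$,*

$$\mathbb P\big[L(T)\le yT^{1/(\beta-1)}\big]\to\exp\big[-\alpha\Gamma(\beta)\,y^{1-\beta}\big]. \tag{15}$$

To see this, note that $u(t)-\log t$ and $v(t)-\gamma\log t$ converge almost surely, by $A=M$ and (12). The number of groups created by time $t$ is asymptotic to $(\alpha+q)t=\gamma pt$. Put $n=\gamma pT$. At step $T$ we then have

$$u-u_i=\log(n/i)+o(1),\qquad v-v_i=\gamma\log(n/i)+o(1),$$

uniformly as $i,T\to\infty$. Any fixed group has eventually disappeared.

Let $k=\lfloor yT^{1/(1+\gamma)}\rfloor$ and $\epsilon>0$. With probability tending to one, the number of groups larger than $k$ lies between the numbers of indices $i$ satisfying

$$X_i(\log(n/i)\pm\epsilon)>k,\qquad D_i>\gamma\log(n/i)\mp\epsilon$$

for the two choices of sign. For each choice these are independent events with uniformly small probabilities. Since $\mathbb P[X(z)>k]=(1-e^{-z})^k$ for $z\ge0$, the sum of the probabilities tends to $e^{\pm\beta\epsilon}\gamma p\,\Gamma(1+\gamma)y^{-1-\gamma}$. The Poisson limit theorem, followed by $\epsilon\to0$, gives (15). ∎

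### Superlinear attachment

Call the fragmentation of the largest group a *crash*, with ties broken by order of creation. Let $t_n$ be the crash times.

**Result 3.** *Let $A_k\asymp k^\mu$ with $\mu>1$, and let $T\to\infty$.*

*(i) For every $\eta>0$, with probability tending to one, no two groups larger than $T^\eta$ coexist before time $T$. Also $\sup_{t\le T}|M-N-L|/T\to0$ in probability.*

*(ii) The points $\log(t_n/T)$ converge in law to the stationary renewal process with spacings distributed as $\log(1+pE/q)$, where $E$ is a unit exponential variable.*

*(iii) At time $T$, the pair $(M/N,\,L/M)$ converges in law to $(W,\,1-1/W)$, where $W$ has density*

$$\frac{w^{-1}e^{-qw/p}}{\int_1^\infty s^{-1}e^{-qs/p}\,ds},\qquad w>1 . \tag{16}$$

The process $X$ now explodes at the finite time $\zeta=\lim\sigma_k$. No group can reach its explosion while it is intact. We show that this forces the number of groups close to explosion to be very small.

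*Step 1: the explosion time.* Let $F$ be the distribution function of $\zeta$, and let $r_k=\mathbb E(\zeta-\sigma_k)\asymp k^{1-\mu}$. Chernoff's bound gives

$$F(z)\le e^{zk^\mu}P_k(k^\mu)\le e^{zk^\mu-ck}.$$

Conversely, require $\zeta-\sigma_k\le2r_k$ and each of the first $k$ holding times to be at most $2r_k/k$. This gives $F(4r_k)\ge\frac12\prod_{j\le k}c(j/k)^\mu\ge e^{-Ck}$. Taking $k$ to be suitable multiples of $z^{-1/(\mu-1)}$, we obtain

$$-\log F(z)\asymp z^{-1/(\mu-1)},\qquad 0<z\le1 . \tag{17}$$

Log-concavity is preserved by convolution, weak limits and integration [19], so both $F'$ and $F$ are log-concave. Define $z_0$ by $F(z_0)=1/T$. For $z\ge z_0$, concavity and (17) give

$$F'(z)/F(z)\le 2|\log F(z_0/2)|/z_0\le\Lambda,\qquad\text{where }\Lambda=C(\log T)^\mu .$$

By (17) the mode of $F'$ is positive, so for large $T$ the density increases up to $z_0$. With $G=F+1/T$ it follows that, for all real $z$ and $s\ge0$,

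$$F'(z)\le\Lambda G(z),\qquad G(z+s)\le e^{\Lambda s}G(z). \tag{18}$$

It suffices to treat small $\eta<1/4$. Put $K=\lfloor T^\eta\rfloor$ and

$$g(z)=\mathbb E\min(X(z),K)-1=\sum_{k=1}^{K-1}\mathbb P[\sigma_k\le z].$$

Define $z_1$ by $F(z_1)=T^{-1/4}$. By Markov's inequality for $\zeta-\sigma_k$, and by (17),

$$\mathbb P[\sigma_k\le z_1]\le2F(z_1+2r_k)\le2F(2z_1)+2F(4r_k)\le 2T^{-c}+Ce^{-ck}.$$

This probability is also at most $A_1z_1$, which tends to zero. So $g(z_1)\to0$ if $\eta<c$. As $g$ is non-decreasing and at most $K$, we have, uniformly in $z$,

$$g(z)\le o(1)+KT^{1/4}F(z). \tag{19}$$

*Step 2: few groups are close to explosion.* With probability tending to one, at most $2T$ groups are created by time $T$, and $u(T),v(T)\le\log^4T$. The second claim follows from (7) and $A\ge cN$.

Cover this range of $(u,v)$ by fixed cells $[z,z+1/\Lambda)\times[w,w+1)$. Their number is bounded by a power of $\log T$. An event of probability $O(T^{-c})$ for one cell can therefore be excluded for all cells at once.

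Let $e_i=u_i+\zeta_i$, where $\zeta_i$ is the explosion time of $X_i$. For a given cell put $\pi_i=\mathbb P[d_i>w\mid\mathcal G_{i-1}]$. If the clocks visit the cell, then no $i$ satisfies both $e_i\le z$ and $d_i>w+1$, since that group would have exploded while intact.

These events have conditional probabilities at least $e^{-1}\pi_iF(z-u_i)$. For any adapted sequence of events, the chance that none occurs while the conditional probabilities sum to more than $s$ is at most $e^{-s}$. So we may assume that $\sum_{i\le2T}\pi_iF(z-u_i)\le\log T$ in every visited cell. With $z'=z+2/\Lambda$, (18) then gives

$$\sum_{i\le2T}\pi_iG(z'-u_i)\le8\log T . \tag{20}$$

*Step 3: only one group is large.* Jensen's inequality gives $\mathbb E\exp[(\zeta-\sigma_K)/(2r_K)]\le2$. We may thus assume that every $X_i$ with $i\le2T$ explodes within time $\rho=r_K\log^2T$ of exceeding $K$. Note that $\rho<1/\Lambda$ for large $T$.

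If groups $i<j$ are both larger than $K$ while the clocks are in the cell, then

$$e_i,e_j\le z',\qquad d_i,d_j>w,\qquad |e_i-e_j|\le\rho .$$

Count such pairs using only indices at which the partial sum in (20) is still at most $8\log T$. This restriction is predictable, and it removes nothing in a visited cell.

Given $\mathcal G_{j-1}$, the conditions involving $j$ have probability at most $2\rho\Lambda\pi_jG(z'-u_j)$, by (18). The expected number of admissible $i$ with $e_i\le z'$ and $d_i>w$ is at most $8\log T$. The expected number of pairs is therefore at most

$$2\rho\Lambda(8\log T)^2=T^{-\eta(\mu-1)+o(1)} .$$

This proves the first part of (i).

*Step 4: the other groups are almost all single agents.* The quantity $R=M-N-L+1$ is the sum of (size $-\,1$) over all groups but the largest. Ignoring the initial groups, Step 3 shows that while the clocks are in the cell,

$$R\le\sum_{i\le2T}\mathbf 1_{\{d_i>w\}}\big[\min(X_i(z'-u_i),K)-1\big].$$

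The conditional means of the terms add up to $\sum\pi_ig(z'-u_i)$, which is $o(T)$ by (19) and (20). The martingale remainder has variance at most $2TK^2$, so it exceeds $T^{3/4}$ with probability $O(T^{2\eta-1/2})$. Hence $\sup_{t\le T}R=o(T)$ in probability, which completes (i).

*Step 5: the crashes.* Crashes occur at rate $q/N$, so they form a unit Poisson process on the clock $v$. Fix $0<\epsilon<1<b$, and relabel the crashes so that $t_0$ is the first after $\epsilon T$. Since $N\le M\simeq pt$,

$$\mathbb P[t_0>\sqrt\epsilon\,T]\le\epsilon^{q/(2p)}+o(1).$$

By (i), applied up to time $bT$, a crash at $t_n\le bT$ leaves $N=pt_n+o(T)$. On $[t_0,bT]$ the other fragmentations raise $N$ at mean rate $qR/N=o(1)$, so their total contribution is $o(T)$ in probability. Thus $N=pt_n+o(T)$ until the next crash or time $bT$.

The variables $E_n=v(t_{n+1})-v(t_n)$ are independent unit exponentials, independent of $t_0$. Up to time $bT$ we have

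$$\frac{t_{n+1}}{t_n}=1+\frac pqE_n+o(1). \tag{21}$$

The number of these crashes is tight. So the points $\log(t_n/T)$ are within $o(1)$ of a renewal process which, outside an event of probability $\epsilon^{q/(2p)}+o(1)$, starts below $\frac12\log\epsilon$. Its spacings have a density and a finite mean. Letting $T\to\infty$ and then $\epsilon\to0$, the renewal theorem [20] gives (ii).

Finally, $M(T)/N(T)=T/t_n+o(1)$, where $t_n$ is the last crash before $T$. The age of the stationary renewal process has density proportional to

$$\mathbb P[\log(1+pE/q)>s]=\exp[-q(e^s-1)/p].$$

Substituting $w=e^s$ gives (16), and (i) gives $L/M=1-N/M+o(1)$. The limit has no crash at any fixed time, so all three statements carry over to discrete time. ∎

## 3. Generalisations

Now let a fragmentation step select a given group of size $k$ with probability $B_k/B$, where $B=\sum B_kn_k$. Both kernels are arbitrary positive sequences. We first prove the conjecture of [5] in its original setting, where the $n_k$ grow linearly in time.

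**Result 4.** *Suppose that, with positive probability, $n_k(t)/t\to c_k$ for all $k$, where $c_k\asymp k^{-\beta}$. Then $A_k\ge ck$ for all $k$, whatever the $B_k$.*

Apart from the initial groups, each group larger than $k$ was formed by an attachment to a group of size $k$. Such a step has conditional probability $pA_kn_k/A$. By Fatou's lemma, $\liminf A/t\ge\bar A$, where $\bar A=\sum A_jc_j>0$. Counting these steps with (M1), and using Fatou's lemma again, we find

$$\sum_{j>k}c_j\le\frac p{\bar A}\,A_kc_k . \tag{22}$$

For a power law the left side is at least a constant times $kc_k$. ∎

The general rate equations of [5] are

$$\frac{dn_k}{dt}=\frac pA[A_{k-1}n_{k-1}-A_kn_k]+\frac qB\Big[\delta_{k1}\sum_jjB_jn_j-B_kn_k\Big], \tag{23}$$

with $n_0=0$. A *scaling solution* is a non-zero solution $n_k=c_kt$ with $c_k\ge0$ and $\sum(k+A_k+kB_k)c_k<\infty$. For $x,y\ge0$ define

$$P_k=\prod_{j=1}^k\frac{A_j}{A_j+x+yB_j},\qquad w_k=\frac{P_k}{A_k},\qquad [f]=\sum_{k\ge1}f_kw_k,\qquad S=\sum_{k\ge1}P_k . \tag{24}$$

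Let $\mathcal D$ be the set of points with $x,y>0$ and $S<\infty$. We have $P_{k-1}-P_k=(x+yB_k)w_k$, and $kP_k\to0$ whenever $S<\infty$. In that case, summing with weights $1$ and $k$ gives

$$x[1]+y[B]=1,\qquad x[k]+y[kB]=1+S . \tag{25}$$

**Result 5.** *The scaling solutions are exactly*

$$c_k=\frac{px}{S}\,w_k,\qquad\text{where }(x,y)\in\mathcal D,\quad y[kB]=1,\quad y[B]=\frac qpS . \tag{26}$$

*(i) If $\mathcal D$ is open and contains a point $(x,y)$ for each $x>0$, then a scaling solution exists for every $p$.*

*(ii) There is at most one if $A_k/k$ is non-increasing, for arbitrary $B_k$. The same holds if $A_k=kB_k$ with $B_k$ non-decreasing.*

Products like (24) are familiar from [7,9,11]. The new difficulty is that two parameters must be determined together.

*The formula.* Given a scaling solution, put $x=\sum A_kc_k/p$ and $y=qx/\sum B_kc_k$. Equation (23) says that $(A_k+x+yB_k)c_k$ equals $A_{k-1}c_{k-1}$ for $k>1$, and equals $J=y\sum jB_jc_j$ for $k=1$. Hence $c_k=Jw_k$, and the definitions of $x$, $J$ and $y$ become (26). The steps are reversible. By (25), the condition $y[kB]=1$ is equivalent to $x[k]=S$.

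*Existence.* All the sums are continuous on $\mathcal D$, since they are dominated by their values at a nearby point with smaller coordinates. The last condition in (26) can be written

$$x[1]+(q/p)S=1 .$$

For fixed $x$ the left side decreases strictly to 0 as $y\to\infty$. At the lower end of the allowed range of $y$ its limit exceeds 1, because either $S\to\infty$, or $y\to0$ and $x[1]\to1$. There is therefore a unique root $y(x)$, and it is continuous in $x$. Along this curve $S\le p/q$. It remains to show that $\Phi=y[kB]$ takes the value 1 on it.

Suppose that $\Phi\ge1$ along a sequence $x\to\infty$. Then $x[1]\le x[k]\le S$, so $S\ge p$, and

$$q\le y[B]\le1-xw_1=\frac{A_1+yB_1}{A_1+x+yB_1}.$$

This forces $y\to\infty$, and then $S\to0$, a contradiction. So $\Phi<1$ for large $x$.

Now take a sequence $x\to0$ along which $y(x)\to y_*\in[0,\infty]$. If $y_*$ is finite, Fatou's lemma gives $S(0,y_*)\le p/q$. Fatou's lemma and (25) then give $\liminf\Phi\ge1+S(0,y_*)>1$. If $y_*=\infty$, then eventually

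$$\Phi\ge yB_1w_1+2yB_2w_2=\frac{yB_1+(2-o(1))A_1}{yB_1+A_1+x}>1 .$$

The intermediate value theorem proves (i).

*Uniqueness.* For a given $y$, the condition $y[kB]=1$ fixes $x$. Suppose then that $(x,y)$ and $(x',y')$ are solutions with $y<y'$, and use primes for the second.

First let $A_k/k$ be non-increasing, and define

$$\psi_k=\frac1{P_{k-1}}\sum_{j\ge k}(xj-A_j)w_j=k-\frac y{P_{k-1}}\sum_{j\ge k}jB_jw_j .$$

The second form follows by summation by parts. The terms $(xj-A_j)w_j$ sum to zero and change sign at most once, from negative to positive. Hence $\psi_1=0$ and $0\le\psi_k<k$. Moreover

$$(A_k+x+yB_k)\psi_k-A_k\psi_{k+1}=xk-A_k .$$

Multiply by $w'_k$ and sum, using $\sum(P'_{k-1}\psi_k-P'_k\psi_{k+1})=0$ and $x'[k]'=S'$. The result is

$$(x'-x)\sum_k(k-\psi_k)w'_k=(y'-y)\sum_kB_k\psi_kw'_k\ge0 .$$

So $x'\ge x$, and $w'_k/w_k$ is decreasing and less than 1. This gives $S'<S$ and $[kB]'/[B]'\le[kB]/[B]$. But (26) requires $S[kB]/[B]=p/q$ for both solutions, a contradiction.

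Next let $A_k=kB_k$ with $B_k$ non-decreasing. Conditions (26) read

$$\sum_kP_k=\frac1y,\qquad\sum_k\frac{P_k}k=\frac q{py^2}.$$

The ratio $P'_k/P_k$ starts from 1 and can increase only while $x-x'>(y'-y)B_k$, which is an initial range of $k$. So $y'P'_k-yP_k$ changes sign at most once, from positive to negative. Its sum is zero, so its sum with weights $1/k$ is non-negative. That sum equals $(q/p)(1/y'-1/y)<0$, again a contradiction. ∎

We can now classify all algebraic kernels $A_k=k^\mu$, $B_k=k^\nu$, for every $p$. We continue the lettering of [5].

**Model E** $\quad\mu<1$ or $\nu>\mu-1$. For all $x,y>0$ we have $P_k\le\exp(-ck^\epsilon)$ with some $\epsilon>0$. A scaling solution exists, and it is unique when $\mu\le1$. Every scaling solution decays faster than any power. Models A, C and D of [5] belong to this class.

**Model F** $\quad\nu=\mu-1\ge0$. The endpoint $\mu=1$ is the basic model of [5], with $\mathcal D=\{x+y>1\}$. For $\mu>1$ we have $P_k\sim Ck^{-y}$ and $\mathcal D=\{y>1\}$. In both cases there is exactly one scaling solution, and it is a power law. For $\mu>1$,

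$$c_k\sim Ck^{-(\mu+y)} . \tag{27}$$

Every exponent above $\mu+1$ occurs. Indeed, for $y>1$ we have $S(0,y)=1/(y-1)>1/y$. So $yS=1$ has a root $x>0$, and the last condition in (26) then determines $p$.

**Model G** $\quad\mu\ge1$ and $\nu<\mu-1$. If $\mu>1$ then $P_k$ has a positive limit. If $\mu=1$ then $x[k]=S$ forces $x=1$, and $P_k\sim C/k$. In both cases $S=\infty$, so there is no scaling solution.

## 4. Discussion

With uniform fragmentation, the herding model of [5] has two very different regimes. Under condition (4) it is self-averaging, and almost every history has the distribution (5). For the original kernel, the quantity $\alpha\Gamma(\beta)y^{1-\beta}$ in (15) is the limit of $T\sum_{j>k}c_j$ at $k=yT^{1/(\beta-1)}$. The power law therefore describes even the largest groups.

For $A_k\asymp k^\mu$ with $\mu>1$, the rate equation for $N$ is unchanged but its prediction $M/N\to p/\alpha$ is false. One herd absorbs almost every newcomer until it crashes. By (21), a crash releases a fraction of all agents that is asymptotically distributed as $pE/(q+pE)$. These laws are the same for every $\mu>1$. The permanent winner of superlinear networks [10] is replaced by an endless sequence of temporary ones.

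For general kernels, a limiting power law requires attachment that is at least linear. This is not sufficient. Among algebraic kernels, power-law scaling solutions occur exactly on the half-line $\nu=\mu-1\ge0$. The model of [5] is its endpoint, and Model D lies on the same line beyond that endpoint. This explains why Model D has a cut-off although its ratio $A_k/B_k$ is the same. In the closed system of [11], by contrast, the line also carries power laws for $\mu<1$.

Some questions remain. Results 1 and 3 do not cover borderline kernels such as $A_k=k\log(k+1)$. Result 5 concerns the rate equations: for non-constant $B_k$ we have not proved that the process converges to a scaling solution, and the oscillations found in [12] suggest that further conditions may be needed. Uniqueness in Model E with $\mu>1$ is also open.
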